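\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{crl}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Only square tables balance on every hill, but a quasiconcave hill balances at least one third of all aspect ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fenn proved that a square table can be placed horizontally on any hill with a convex base. We prove that no other rectangle has this property, which disproves a conjecture of Yang. On hills with convex contours, exactly one more rectangle always balances, namely the one of aspect ratio $\sqrt3$, and each such hill balances at least one third of the rectangles with a given diagonal. For the positive results, we apply Hugelmeyer's ordering of disjoint M\"obius strips to the level chords of a hill, and then use Kemperman's theorem. The counterexamples are perturbations of a paraboloid and of a cone.
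\end{abstract}

\section{Introduction}

Fenn's table theorem of 1970 says that a square table of any size can be placed horizontally on any hill with a convex base \cite{Fenn}. Whether this holds for rectangular tables has remained open, and Yang recently conjectured that it does \cite{Yang}. There is some evidence in favor. The spherical analogue for rectangles on great circles is a theorem of Livesay \cite{Livesay}. Also, by the theorem of Greene and Lobb \cite{GL}, every smooth closed contour of a hill contains rectangles of all shapes, although their sizes are not controlled. See \cite{YZ} for rectangles on contours, \cite{NS1}\cite{NS2} for recent work on square tables, and \cite{survey} for a survey of related problems. As far as we know, the question had not been decided for any rectangle besides the square.

We identify the plane with $\C$ and write $\langle z,w\rangle=\operatorname{Re}(z\bar w)$. A hill is a continuous function $f:\C\to[0,\infty)$ which vanishes outside a compact convex set $D$, called its base. It is quasiconcave if $\{f\ge t\}$ is convex for every $t>0$. For $\theta\in(0,\pi/2]$, the $\theta$-table is the rectangle whose diagonals have length $2$ and meet at angle $\theta$. Other sizes are covered by rescaling the hill. Thus $\theta=\pi/2$ is the square, and $\theta=\pi/3$ has aspect ratio $\sqrt3$. A placement $(c,\phi)$ of the table has center $c$ and legs
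$$z_1=c+e^{i\phi},\qquad z_2=c+e^{i(\phi+\theta)},\qquad z_3=c-e^{i\phi},\qquad z_4=c-e^{i(\phi+\theta)}.$$
The hill balances the table if there is a placement with $c\in D$ and $f(z_1)=f(z_2)=f(z_3)=f(z_4)$. We determine which tables always balance.

\begin{thm}
Let $\theta\in(0,\pi/2]$.
\begin{enumerate}
\item[(a)] Every hill balances the $\theta$-table if and only if $\theta=\pi/2$.
\item[(b)] Every quasiconcave hill balances the $\theta$-table if and only if $\theta=\pi/2$ or $\theta=\pi/3$.
\item[(c)] For each quasiconcave hill, the set of $\theta\in(0,\pi/2]$ whose tables it balances has Lebesgue measure at least $\pi/6$.
\end{enumerate}
\end{thm}

The positive statements rest on an idea of Hugelmeyer \cite{Hug}. In his work on inscribed rectangles, he found that certain disjoint M\"obius strips in a 4-manifold are totally ordered by the way they link, and he used Kemperman's theorem to turn this ordering into a measure bound. Our Theorems 2 and 3 are versions of his results. Our strips are noncompact and only continuous, so we include proofs, in which triple points take the place of his cup products. The new ingredients are the strips attached to a hill and the counterexamples.

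A sweep is a pair of continuous functions $m,h:\R^2\to\R$, with $m$ bounded, such that
$$m(\phi+\pi,-a)=-m(\phi,a)\qquad\text{and}\qquad h(\phi+\pi,-a)=h(\phi,a).$$
We put $c(\phi,a)=(m(\phi,a)+ia)e^{i\phi}$. For each $\phi$, this is a curve which stays near the line $ie^{i\phi}\R$, and we regard $h$ as its height above the plane. For $\alpha\in\R/\pi\Z$, the set
$$M_\alpha=\{(c(\phi+\alpha,a),\,\phi,\,h(\phi+\alpha,a)):\phi,a\in\R\}\subseteq\C\times(\R/\pi\Z)\times\R$$
is an open M\"obius strip. We call a nonzero $\theta\in\R/\pi\Z$ free if $M_0\cap M_\theta=\varnothing$. For $\alpha\ne\beta$, the strips $M_\alpha$ and $M_\beta$ are disjoint exactly when $\beta-\alpha$ is free. To compare them, we fix $\phi$ and define
$$\Phi(a,b)=c(\phi+\alpha,a)-c(\phi+\beta,b),\qquad\Omega=\{(a,b)\in\R^2:h(\phi+\alpha,a)<h(\phi+\beta,b)\}.$$
The following lemma will be proved in Section 2.

\begin{lem}
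If $M_\alpha$ and $M_\beta$ are disjoint, then the Brouwer degree $\deg(\Phi,\Omega,0)$ is defined, and its parity does not depend on $\phi$. Disjointness and this parity both persist under small changes of $\alpha$ and $\beta$. They also persist under uniformly small changes of $m$, even if these differ for the two strips.
\end{lem}

We write $M_\alpha\prec M_\beta$ when the degree is odd. Informally, this means that a curve of $M_\alpha$ passes under the corresponding curve of $M_\beta$ an odd number of times. Three curves in space can pass under one another cyclically. However, this cannot continue through a half turn of $\phi$.

\begin{thm}
The relation $\prec$ is a strict total ordering on any set of pairwise disjoint strips $M_\alpha$ coming from a sweep.
\end{thm}

\begin{thm}
For any sweep, the free angles form an open subset of $\R/\pi\Z$ of length at most $2\pi/3$. It is symmetric under negation, and it contains neither $\pi/2$ nor $\pi/3$.
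\end{thm}

The negative statements in Theorem 1 come from two constructions.

\begin{thm}
For every $\theta\in(0,\pi/2)$ other than $\pi/3$, there is a hill which does not balance the $\theta$-table. Its base is a round disk, on which it is smooth and strictly concave.
\end{thm}

\begin{thm}
There is a hill which does not balance the $\pi/3$-table. Its base is a round disk, on which it is smooth, and it is positive in the interior.
\end{thm}

As a corollary of the first construction, we show in Section 3 that the theorem of Greene and Lobb fails on surfaces of variable nonpositive curvature. We do not know whether the constant in Theorem 1(c) is optimal.

We will often use the elementary inequality
\begin{equation}\label{eq:angle}
\max\left(|\langle c,e^{i\phi}\rangle|,\ |\langle c,e^{i(\phi+\theta)}\rangle|\right)\ \ge\ |c|\sin(\theta/2),\qquad 0<\theta\le\pi/2.
\end{equation}

\begin{proof}[Proof of Theorem 1]
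The case $\theta=\pi/2$ is Fenn's theorem, and the ``only if'' statements follow from Theorems 4 and 5. It remains to treat a quasiconcave hill $f$. Let $g=\dist(\cdot,D)-f$. This function is uniformly continuous, and all of its sublevel sets are convex.

We first claim that if $g$ has the same value $t$ at the four legs of some placement, then $f$ balances the table. If $t\le0$, the legs lie in $D$, so the center does too, and $f=-g$ at the legs. If $t>0$, the legs are at distance $t$ from $D$, so by convexity the center is at distance at most $t$ from $D$. We translate the table until its center reaches the nearest point of $D$. No leg enters the interior of $D$, so $f$ then vanishes at all four legs.

Next, we construct a sweep of nearly level chords. Choose $R$ so that $D$ lies in the open disk of radius $R$ about $0$. For fixed $(\phi,a)$, put
$$\psi(x)=g((x+ia)e^{i\phi}),\qquad G(x)=\psi(x+1)-\psi(x-1).$$
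The point $(R+1+ia)e^{i\phi}$ is farther from every point of $D$ than $(R-1+ia)e^{i\phi}$ is, so $G(R)>0$. Likewise $G(-R)<0$. Moreover, we cannot have $G(x)>0>G(x')$ with $x<x'$. Otherwise, $\max(\psi(x+1),\psi(x'-1))$ would exceed the values of $\psi$ at both ends of the interval $[x-1,x'+1]$, contradicting the convexity of sublevel sets.

Let $G^+=\max(G,0)$ and $G^-=\max(-G,0)$. For $\delta>0$, the function
$$x\ \mapsto\ \delta x+\int_{-R}^xG^+-\int_x^RG^-$$
is strictly increasing and changes sign on $[-R,R]$. Let $m(\phi,a)$ be its zero. By uniqueness, $m$ is continuous and $m(\phi+\pi,-a)=-m(\phi,a)$. By the previous paragraph, at most one of the two integrals is nonzero at $x=m$, so both are at most $\delta R$.

Given $\eta>0$, choose $\ell>0$, independent of $(\phi,a)$, so that $G$ varies by at most $\eta/2$ on intervals of length $\ell$. If $G(m)>\eta$, then $G>\eta/2$ on $[m-\ell,m]$. This interval lies in $[-R,R]$ because $G(-R)<0$, so the first integral is at least $\eta\ell/2$. The case $G(m)<-\eta$ is symmetric. Taking $\delta<\eta\ell/(2R)$, we therefore have $|G(m)|\le\eta$ for all $(\phi,a)$. We let $h(\phi,a)$ be the average of $g$ at the two points $c(\phi,a)\pm e^{i\phi}$. Then $(m,h)$ is a sweep.

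Let $S_j$ be the set of $\theta\in(0,\pi/2]$ which are not free for the sweep with $\eta=1/j$. By Theorem 3, $S_j$ contains $\pi/3$ and has measure at least $\pi/6$. For $\theta\in S_j$, a point of $M_0\cap M_\theta$ gives a placement at whose legs the values of $g$ differ by at most $1/j$. Since $|m|\le R$, inequality \eqref{eq:angle} shows that its center satisfies $|c|\le R/\sin(\theta/2)$. If $\theta$ lies in infinitely many $S_j$, we can pass to a limit, and our first claim shows that $f$ balances the $\theta$-table. The set of such $\theta$ contains $\pi/3$ and has measure at least $\pi/6$. Finally, the set in (c) is closed in $(0,\pi/2]$ by compactness, so it is measurable.
\end{proof}

\section{Ordering M\"obius Strips}

We first check that $\prec$ is well defined.

\begin{proof}[Proof of Lemma 1]
The map $\Phi$ differs by at most $2\sup|m|$ from the linear map
$$\Phi_0(a,b)=iae^{i(\phi+\alpha)}-ibe^{i(\phi+\beta)},$$
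which is invertible because $\alpha\ne\beta$ in $\R/\pi\Z$. Hence the zeros of $\Phi$ lie in a fixed compact set, for all $\phi$ and all sufficiently small changes of the data. Disjointness says that the two heights differ at each zero. By compactness and periodicity in $\phi$, this persists under small changes. In particular, no zero ever lies on $\partial\Omega$. The degree is therefore defined, and it is constant by homotopy invariance. Adding $\pi$ to a representative of $\alpha$ or $\beta$ reflects one coordinate of $\R^2$, which only changes the sign of the degree.
\end{proof}

\begin{lem}
If $M_\alpha$ and $M_\beta$ are disjoint, then exactly one of $M_\alpha\prec M_\beta$ and $M_\beta\prec M_\alpha$ holds.
\end{lem}

\begin{proof}
The zeros along the straight line homotopy from $\Phi$ to $\Phi_0$ stay in a compact set, so $\Phi$ has degree $\pm1$ on $\R^2$. Each zero of $\Phi$ lies either in $\Omega$ or in the set where the opposite strict inequality holds. The degrees on these two sets add up to $\pm1$, so exactly one of them is odd.
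\end{proof}

\begin{lem}
There are no pairwise disjoint strips with $M_{\alpha_1}\prec M_{\alpha_2}\prec M_{\alpha_3}\prec M_{\alpha_1}$.
\end{lem}

\begin{proof}
Take three pairwise disjoint strips. Let $\epsilon_{jk}$ be $1$ if $M_{\alpha_j}\prec M_{\alpha_k}$ and $0$ otherwise. Forgetting the height embeds $M_{\alpha_j}$ as a surface $\Sigma_j$ in the 3-manifold $N=\C\times\R/\pi\Z$. The coordinates $((x+ia)e^{i(\phi+\alpha_j)},\phi)$ exhibit $N$ as a line bundle over the open M\"obius strip, with fiber coordinate $x$, and $\Sigma_j$ is the graph of a section. By the transversality theorem, uniformly small changes of the three sections make the surfaces smooth and put them in general position. By Lemma 1, the strips remain disjoint and the numbers $\epsilon_{jk}$ are unchanged.

The double curve $C_{jk}=\Sigma_j\cap\Sigma_k$ is now a closed 1-manifold, and the two heights are different at each of its points. Let $L_{jk}$ be the union of those components on which the height of $\Sigma_j$ is the smaller one. For generic $\phi$, the points of $C_{jk}$ over $\phi$ correspond to the zeros of $\Phi$, and these are nondegenerate. Thus the projection $L_{jk}\to\R/\pi\Z$ has degree $\epsilon_{jk}$ modulo $2$, while $C_{jk}\to\R/\pi\Z$ has odd degree. The projection $\Sigma_j\to\R/\pi\Z$ is a homotopy equivalence, so these degrees are the classes of the curves in $H_1(\Sigma_j;\Z/2\Z)\simeq\Z/2\Z$.

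Two transverse closed curves in a M\"obius strip meet an odd number of times exactly when both of their classes are nonzero. Applying this to $C_{12}$ and $C_{13}$ in $\Sigma_1$, we find that the number of triple points is odd. The triple points at which $\Sigma_j$ is lowest are the points of $L_{jk}\cap L_{jl}$, where $\{j,k,l\}=\{1,2,3\}$, so their number has the parity of $\epsilon_{jk}\epsilon_{jl}$. Each triple point has exactly one lowest sheet. Therefore,
$$\epsilon_{12}\epsilon_{13}+\epsilon_{21}\epsilon_{23}+\epsilon_{31}\epsilon_{32}\equiv1\pmod2.$$
For a cyclic triple, all three products would vanish by Lemma 2.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Lemma 2 says that any two of the strips are comparable in exactly one way. Lemma 3 then gives transitivity.
\end{proof}

\section{Bounding and realizing the free angles}

Let $\mu$ be the Haar probability measure on $\R/\pi\Z$. We use the circle case of Kemperman's theorem \cite{Kemperman}, which is due to Raikov \cite{Raikov}: every open set $X$ satisfies $\mu(X+X)\ge\min(1,2\mu(X))$.

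\begin{proof}[Proof of Theorem 3]
Let $X$ be the set of free angles $\theta$ with $M_0\prec M_\theta$. By Lemma 1, $X$ is open, and $M_\alpha\prec M_\beta$ exactly when $\beta-\alpha\in X$. By Lemma 2, the set of free angles is the disjoint union of $X$ and $-X$. In particular, $\pi/2$ is not free, since it is its own negative.

If $\alpha,\beta\in X$ and $\alpha+\beta\in-X$, then $M_0\prec M_\alpha\prec M_{\alpha+\beta}\prec M_0$, contrary to Theorem 2. So $X+X$ is disjoint from $-X$. Taking $\alpha=\beta=\pm\pi/3$ shows that $\pi/3$ is not free. We also get $\min(1,2\mu(X))+\mu(X)\le1$, so $\mu(X)\le1/3$. The free angles therefore have probability at most $2/3$.
\end{proof}

We now turn to the examples. A rotationally symmetric hill balances the table in every placement with $c=0$. We will destroy this circle of solutions by bending the unit circle into a curve $|z|=1+\eps u(\arg z)$, where $u$ is smooth and $u(\phi+\pi)=-u(\phi)$. Such a perturbation is invisible to first order. To describe its second order effect, we define
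$$a_\pm(\phi)=\pm\frac{u(\phi\pm\theta)-u(\phi)\cos\theta}{\sin\theta},\qquad A=a_+^2-2a_+u',\qquad B=a_-^2-2a_-u'.$$
The functions $A$ and $B$ have period $\pi$.

\begin{lem}
Let $\eps\to0$ along a sequence, and consider placements $(c,\phi)$ with $c=O(\eps)$. Define $Y_k$ by $|z_k|=1+\eps u(\arg z_k)+\eps^2Y_k$. Then $Y_1+Y_3$ and $Y_2+Y_4$ are bounded. If each $Y_k$ is bounded, then
$$Y_1+Y_3=A(\phi)+O(\eps),\qquad Y_2+Y_4=B(\phi+\theta)+O(\eps).$$
\end{lem}

\begin{proof}
Write $c=\eps(x+ia)e^{i\phi}$. The legs $c\pm e^{i\phi}$ have modulus $1\pm\eps x+\eps^2a^2/2+O(\eps^3)$. Their arguments are $\phi+\eps a$ and $\phi+\pi-\eps a$, up to $O(\eps^2)$. Since $u$ changes sign under a half turn, we obtain
$$Y_1+Y_3=a^2-2au'(\phi)+O(\eps),\qquad \eps(Y_1-Y_3)=2(x-u(\phi))+O(\eps^2).$$
The same formulas hold for the other diagonal, with $\phi+\theta$ in place of $\phi$ and $c=\eps(\tilde x+i\tilde a)e^{i(\phi+\theta)}$. This proves the first statement. If each $Y_k$ is bounded, then $x=u(\phi)+O(\eps)$ and $\tilde x=u(\phi+\theta)+O(\eps)$. The identities $\tilde x=x\cos\theta+a\sin\theta$ and $x=\tilde x\cos\theta-\tilde a\sin\theta$ now give $a=a_+(\phi)+O(\eps)$ and $\tilde a=a_-(\phi+\theta)+O(\eps)$.
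\end{proof}

For $u=\sin n\phi$ with $n$ odd, expanding $A-B=(a_+-a_-)(a_++a_--2u')$ gives
\begin{equation}\label{eq:C}
A-B=C\sin2n\phi,\qquad C=\frac{2(\cos\theta-\cos n\theta)(n\sin\theta-\sin n\theta)}{\sin^2\theta}.
\end{equation}

\begin{lem}
Let $\theta\in(0,\pi/2)$ with $\theta\ne\pi/3$. Take $u=\sin n\phi$, where $n=5$ if $\theta=\pi/6$ and $n=3$ otherwise. Let $0<\kappa<1$ and $K=1+\kappa\sin2n\phi$. Then there is a smooth function $V$ of period $\pi$ for which
$$V(\phi)+K(\phi)(A(\phi)-B(\phi))-V(\phi+\theta)$$
is a nonzero constant.
\end{lem}

\begin{proof}
Our choice of $n$ ensures that $C\ne0$ and $4n\theta\notin2\pi\Z$. By \eqref{eq:C},
$$K(A-B)=\tfrac12C\kappa+C\sin2n\phi-\tfrac12C\kappa\cos4n\phi.$$
The operator $V\mapsto V(\cdot+\theta)-V$ is invertible on the harmonics of frequencies $2n$ and $4n$. We can therefore choose $V$ to cancel the last two terms.
\end{proof}

The two hills use the same framework. The base $D$ is the disk about $0$ of radius $R=2/\sin(\theta/2)$. By \eqref{eq:angle}, every placement with $c\in D$ has a leg with
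$$|z_k|^2\le|c|^2-2|c|\sin(\theta/2)+1<R^2.$$
Our hills will be positive in the interior of $D$, so a balanced placement must have all four legs in the interior. We fix a smooth function $\chi$, supported in $[1/2,3/2]$ and equal to $1$ near $1$. Given a smooth function $w$ of period $\pi$, we set
$$r(z)=|z|-\chi(|z|)\left(\eps u(\arg z)+\eps^2w(\arg z)\right).$$
In the situation of Lemma 4, we have $r(z_k)=1+\eps^2(Y_k-w(\arg z_k))$ once $\eps$ is small.

\begin{proof}[Proof of Theorem 4]
Take $u$, $K$ and $V$ from Lemma 5, and let $w=(B-V/K)/2$. Define
$$q(z)=\tfrac12\left(1+\kappa\,\chi(|z|)\sin(2n\arg z)\right)\left(r(z)^2-1\right).$$
We can write $q=\frac12(|z|^2-1)+p+O(\eps)$, where $p$ is an even function independent of $\eps$, and the error is measured in $C^2$. Both $p$ and the error are supported in $1/2\le|z|\le3/2$, and $p$ has $C^2$ norm $O(\kappa)$. We fix $\kappa$ so small that $\frac12|z|^2+p$ has positive definite Hessian and $|\nabla p|\le\frac12\sin(\theta/2)$. For small $\eps$, the function $f=\max(0,\frac12(R^2-1)-q)$ is then a hill which is smooth and strictly concave on $D$.

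Suppose that $f$ balances the table for a sequence $\eps\to0$. Then $q$ takes a single value at the four legs. Since $p$ is even,
$$|p(z_1)-p(z_3)|=|p(e^{i\phi}+c)-p(e^{i\phi}-c)|\le|c|\sin(\theta/2).$$
So $q(z_1)=q(z_3)$ implies $2|\langle c,e^{i\phi}\rangle|\le|c|\sin(\theta/2)+O(\eps)$. The same holds for the other diagonal, and \eqref{eq:angle} gives $c=O(\eps)$.

We can now apply Lemma 4. We have
$$q(z_k)=\eps^2K(\arg z_k)\,(Y_k-w(\arg z_k))\,(1+O(\eps)).$$
The four numbers $Y_k-w(\arg z_k)$ thus have the same sign. Their sum is bounded, so each $Y_k$ is bounded. We pass to a subsequence along which $\phi$ and the $Y_k$ converge, and take the limit of $\eps^{-2}(q(z_1)+q(z_3))=\eps^{-2}(q(z_2)+q(z_4))$. The result is
$$K(\phi)(A(\phi)-2w(\phi))=K(\phi+\theta)(B(\phi+\theta)-2w(\phi+\theta)).$$
The left side is $V(\phi)+K(\phi)(A(\phi)-B(\phi))$, and the right side is $V(\phi+\theta)$. This contradicts Lemma 5.
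\end{proof}

In this proof, $K$ is the steepness of the hill along the unit circle. Curvature can play the same role. Greene and Lobb proved that every smooth Jordan curve in the Euclidean plane has two chords of equal length which bisect each other at any prescribed angle \cite{GL}, and Naseri Sadr extended this to the hyperbolic plane \cite{NS3}. The next corollary shows that no such theorem holds in variable curvature.

\begin{crl}
Let $\theta\in(0,\pi/2)$ with $\theta\ne\pi/3$. There is a complete smooth metric of nonpositive curvature on the plane, and a smooth Jordan curve, such that no two geodesic chords of equal length bisect each other at angle $\theta$.
\end{crl}

\begin{proof}
In polar coordinates $(\rho,\psi)$, consider the metric $d\rho^2+J^2d\psi^2$ with $J=\rho+\lambda(\psi)j(\rho)$. Here, $j$ is smooth and convex, vanishes for $\rho\le1$, and is positive for $\rho>1$. If $\lambda>0$, this metric is complete and has curvature $-J_{\rho\rho}/J\le0$. The quantity $k(\psi)=1-\int_1^2J^{-2}d\rho$ equals $1/2$ when $\lambda=0$, and it has positive derivative in $\lambda$. With $u$, $K$ and $V$ as in Lemma 5 and $\kappa$ small, we can thus choose $\lambda>0$ of period $\pi$ so that $k=k_0K$, where $k_0=\frac12+\kappa$. As $\kappa\to0$, the metric converges smoothly to the Euclidean one on compact sets. Our curve is $\rho=2+\eps u(\psi)+\eps^2w(\psi)$, with $w=k_0(KB-V)/2$.

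Suppose two such chords exist for a sequence $\eps\to0$. Let $c$ be their midpoint and $2s$ their length. The function $\Psi(c,v)=|\exp_cv|^2-|\exp_c(-v)|^2$ vanishes when $c=0$ and when $v=0$, and it converges smoothly to $4\langle c,v\rangle$ as $\kappa\to0$. On the relevant compact set, it therefore differs from $4\langle c,v\rangle$ by an arbitrarily small multiple of $|c||v|$. If $\exp_c(\pm v)$ both lie on the curve, then $\Psi(c,v)=O(\eps|v|)$. Applying this to both chords, with $\kappa$ small and fixed, we get $c=O(\eps)$ from \eqref{eq:angle}. Hence $c$ lies in the flat unit disk and $s=2+O(\eps)$.

Let the chords have directions $e^{i\phi}$ and $e^{i(\phi+\theta)}$ at $c=\eps(x+ia)e^{i\phi}$. The geodesic from $c$ in the direction $e^{i\phi}$ leaves the unit disk at time $1-\eps x-\eps^2a^2/2+O(\eps^3)$, with $\psi=\phi+\eps a+O(\eps^2)$ and $J^2\dot\psi=-\eps a$. From then on, the derivative of $J^2\dot\psi$ is $JJ_\psi\dot\psi^2=O(\eps^2)$. So $\dot\psi=-\eps aJ^{-2}+O(\eps^2)$ and $\dot\rho=1-\eps^2a^2J^{-2}/2+O(\eps^3)$. At time $s$, we find
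$$\rho=s+\eps x+\tfrac12\eps^2k(\phi)a^2+O(\eps^3),\qquad\psi=\phi+\eps k(\phi)a+O(\eps^2).$$
For the other end of the chord, we replace $(x,a,\phi)$ by $(-x,-a,\phi+\pi)$. Since both ends lie on the curve,
$$x=u(\phi)+O(\eps),\qquad 2\eps^{-2}(2-s)=k(\phi)(a^2-2au'(\phi))-2w(\phi)+O(\eps).$$
The second chord gives the corresponding equations. As in Lemma 4, we conclude in the limit that $kA-2w$ at $\phi$ equals $kB-2w$ at $\phi+\theta$. After division by $k_0$, this contradicts Lemma 5.
\end{proof}

For the rest of the paper, $\theta=\pi/3$. We write $\sigma(\phi)=\sin6\phi$, which has period $\theta$, and $\phi_0=\pi/12$, so that $\sigma(\phi_0)=1$. By Theorem 1(b), our last hill cannot be quasiconcave. It will have folds, which allow three diagonals to lie above one another cyclically. The next lemma provides the pattern of the folds.

\begin{lem}
There is a continuous function $W:(\R/\pi\Z)\times[-2,2]\to\R$ with the following properties. We have $W(\phi,\pm2)=\pm2$ for all $\phi$, we have $W(\phi,s)=s$ for $\phi$ near $\phi_0+\theta\Z$, and
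$$(W(\phi,s),W(\phi+\theta,s))\ne(\sigma(\phi),-\sigma(\phi))\qquad\text{for all }\phi\text{ and }s.$$
\end{lem}

\begin{proof}
For $t\in\R$, let $\Lambda_t\subseteq\R^3$ be the union of the three lines $\{x_j=t,\ x_{j+1}=-t\}$, with indices modulo $3$. The diagonal path $s\mapsto(s,s,s)$ misses $\Lambda_t$ when $t\ne0$. Let $\gamma$ be the polygonal path with successive vertices
$$(-2,-2,-2),\quad(2,-2,-2),\quad(2,-2,2),\quad(-2,-2,2),\quad(-2,2,2),\quad(2,2,2).$$
Two coordinates equal $\pm2$ on each edge, so $\gamma$ misses $\Lambda_t$ for all $|t|\le1$.

We claim that $\gamma$ is homotopic to the diagonal path, relative to its endpoints, in the complement of $\Lambda_1$. The plane $x_2=-2$ meets $\Lambda_1$ only at $(-1,-2,1)$, so we can slide the second edge from $x_1=2$ to $x_1=0$. The plane $x_3=2$ meets $\Lambda_1$ only at $(1,-1,2)$, so we can slide the fourth edge from $x_1=-2$ to $x_1=0$. The plane $x_1=0$ meets $\Lambda_1$ only at $(0,1,-1)$, so we can then cut off the corner at $(0,-2,2)$. The resulting path has vertices $(-2,-2,-2)$, $(0,-2,-2)$, $(0,2,2)$ and $(2,2,2)$. It lies, along with the diagonal, in the contractible set $\{x_2=x_3,\ x_1x_2\ge0\}$, which misses $\Lambda_1$. This proves the claim. By compactness, the homotopy also misses $\Lambda_t$ for $t$ near $1$.

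We now choose a continuous family of paths $\gamma_\phi:[-2,2]\to\R^3$ for $\phi\in[\phi_0,\phi_0+\theta]$. It starts out constantly equal to the diagonal, follows the homotopy to $\gamma$ while $\sigma(\phi)$ is still near $1$, stays at $\gamma$, and returns to the diagonal in the same way shortly before $\phi_0+\theta$. Each $\gamma_\phi$ misses $\Lambda_{\sigma(\phi)}$. We define $W(\phi+(j-1)\theta,s)$ to be the $j$th coordinate of $\gamma_\phi(s)$, for $j=1,2,3$. These pieces fit together because the family begins and ends with the diagonal.
\end{proof}

\begin{lem}
There is a continuous function $F:(\R/2\pi\Z)\times\R\to\R$, equal to $-y$ for large $|y|$, such that the following system has no solution:
$$F(\phi,y_1)=F(\phi+\theta,y_2)=F(\phi+\pi,y_3)=F(\phi+\theta+\pi,y_4),\qquad y_1+y_3=\sigma(\phi),\qquad y_2+y_4=-\sigma(\phi).$$
\end{lem}

\begin{proof}
Choose $0<\eta<\theta/2$ so that $W(\phi,s)=s$ and $\sigma(\phi)>0$ whenever $\phi$ is within $\eta$ of $\phi_0+\theta\Z$. Let $\beta:\R/\pi\Z\to[0,1]$ be continuous, with $\beta(\phi_0)=0$ and $\beta=1$ outside the $\eta$-neighborhood of $\phi_0$. For a constant $T\ge2$, define
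$$\omega(\phi,y)=\beta(\phi)W(\phi,y/T)+2(1-\beta(\phi))y\qquad\text{for }|y|\le2T.$$
Put $\omega=2y$ for $|y|\ge2T+1$, and interpolate linearly in $y$ in between. Then $|\omega|\ge2$ whenever $|y|\ge2T$. We set $F=y-\omega$ for $\phi\in[\phi_0,\phi_0+\pi]$, and $F=-y$ on the other half of the circle. This is continuous, since $\omega(\phi_0,y)=2y$.

Suppose the system has a solution, with common value $H$. For each of the two pairs of opposite directions, one member of the pair lies in the half where $F=-y$, and its $y$ coordinate is $-H$. Writing $\sigma=\sigma(\phi)$, the equations for the other two directions become
$$\omega(\phi,H+\sigma)=\sigma,\qquad\omega(\phi+\theta,H-\sigma)=-\sigma.$$
In particular, $|H\pm\sigma|<2T$.

If $\beta(\phi)=\beta(\phi+\theta)=1$, then $W(\phi,s)=\sigma$ and $W(\phi+\theta,s')=-\sigma$ for some $s,s'$ with $|s-s'|\le2/T$. By Lemma 6 and compactness, this is impossible when $T$ is large. Otherwise, $\phi$ is within $\eta$ of $\phi_0+\theta\Z$, and $\beta=1$ at exactly one of $\phi$ and $\phi+\theta$. On $[-2T,2T]$, the functions $\omega(\phi,\cdot)$ and $\omega(\phi+\theta,\cdot)$ are then linear, with positive slopes $k$ and $k'$, one of which is $1/T$. Since $\sigma\ne0$, the two equations give $1/k+1/k'=2$. This is impossible because $T\ge2$.
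\end{proof}

\begin{proof}[Proof of Theorem 5]
Here $R=4$. By \eqref{eq:C}, we can take $u$ to be a multiple of $\sin3\phi$ for which $A-B=2\sigma$. Let $w=(A+B)/4$. We define $f$ to be zero outside $D$, and on $D$ we put
$$f(z)=3+\eps^2F\left(\arg z,\ \eps^{-2}(r(z)-1)\right).$$
For small $\eps$, this equals the cone $4-|z|$ outside the annulus $1/2\le|z|\le3/2$, and it is $4-|z|+O(\eps)$ throughout $D$. So $f$ is a hill which is positive in the interior of $D$.

Suppose that $f$ balances the table for a sequence $\eps\to0$. The four numbers $|z_k|$ agree up to $O(\eps)$. Since $|z_1|^2-|z_3|^2=4\langle c,e^{i\phi}\rangle$, and likewise for the other diagonal, \eqref{eq:angle} gives $c=O(\eps)$. Let
$$y_k=\eps^{-2}(r(z_k)-1)=Y_k-w(\arg z_k).$$
The values $F(\arg z_k,y_k)$ coincide and $F+y$ is bounded, so the differences of the $y_k$ are bounded. By Lemma 4, their sum is also bounded, so each $y_k$ is bounded. Lemma 4 now gives
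$$y_1+y_3=\sigma(\phi)+O(\eps),\qquad y_2+y_4=-\sigma(\phi)+O(\eps).$$
A convergent subsequence yields a solution of the system in Lemma 7, which is a contradiction.

Thus $f$ does not balance the table when $\eps$ is small. The placements with $c\in D$ form a compact set, so the same is true of every hill on $D$ which is uniformly close to $f$. We may therefore smooth $f$ in the interior of $D$, keeping it positive there and unchanged near $\partial D$.
\end{proof}

\end{document}
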